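# A complete solution of the weak Deligne–Simpson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all tuples of conjugacy classes that contain matrices with product 1, or sum 0, and scalar common centralizer. No assumption is made on eigenvalues or Jordan forms. The main new case is index of rigidity 2. There we prove a conjecture of Kostov and answer two of his questions, one of them negatively.

## 1. Introduction

### 1.1. The problems

Let $C_1,\dots,C_k$ be conjugacy classes in $GL_n(\mathbb C)$ (the multiplicative version) or $\mathfrak{gl}_n(\mathbb C)$ (the additive version). Consider tuples $M_j\in C_j$ with $M_1\cdots M_k=1$, respectively $\sum M_j=0$. The *Deligne–Simpson problem* (DSP) asks when there is an irreducible tuple. The *weak DSP* asks when there is a tuple commuting only with scalars.

We use Crawley-Boevey's encoding of the classes. List the roots of the minimal polynomial of $C_j$ as $\xi_{j,1},\dots,\xi_{j,w_j}$, **with equal roots consecutive**. Let $Q$ be the star-shaped quiver with vertices $0$ and $[j,i]$ for $1\le i<w_j$, and arrows $[j,i]\to[j,i-1]$, where $[j,0]=0$. Define $\alpha\in\mathbb Z^{Q_0}$ by
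$$\alpha_0=n,\qquad \alpha_{j,i}=\operatorname{rank}\,(M_j-\xi_{j,1})\cdots(M_j-\xi_{j,i})\quad(M_j\in C_j).$$

For any vector $\beta$, call $\beta_0$ its *rank* and $m_{j,i}(\beta)=\beta_{j,i-1}-\beta_{j,i}$ its *multiplicities*, where $\beta_{j,w_j}=0$. The Cartan form of $Q$ is
$$(\beta,\gamma)=\sum_{j,i}m_{j,i}(\beta)\,m_{j,i}(\gamma)-(k-2)\beta_0\gamma_0. \tag{1}$$
Roots are those of the associated Kac–Moody root system, with simple roots $\varepsilon_v$ and simple reflections $s_v$. Put $p(\beta)=1-\frac12(\beta,\beta)$. Katz's *index of rigidity* is
$$\kappa=2n^2-\sum_j\dim C_j=(\alpha,\alpha).$$

The eigenvalues enter through the subgroup
$$K=\Big\{\beta:\prod\xi_{j,i}^{\,m_{j,i}(\beta)}=1\Big\},\quad\text{respectively}\quad K=\Big\{\beta:\sum m_{j,i}(\beta)\,\xi_{j,i}=0\Big\}.$$
The obvious determinant or trace condition is $\alpha\in K$. Finally put
$$I=\{[j,i]:\xi_{j,i}=\xi_{j,i+1}\}.$$
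For $i\in I$ we have $\varepsilon_i\in K$ and $(\alpha,\varepsilon_i)\le0$. The inequality holds because the multiplicities belonging to one eigenvalue count its Jordan blocks of size $\ge1,\ge2,\dots$.

### 1.2. Previous results

The aim of Kostov's paper [K1] is to locate the border between the two problems. It assumes that $C_1$ has distinct eigenvalues, in which case $\alpha$ is a root exactly when Simpson's inequalities [Si] hold. Its main theorem says that these inequalities suffice for the DSP if $\kappa\le0$ and the eigenvalues are 2-generic. The latter means that no choice of one eigenvalue from each class has product 1 (sum 0).

**The DSP is now solved.** Let $\Sigma_K$ be the set of positive roots $\beta\in K$ such that $p(\beta)>\sum p(\gamma_t)$ for every decomposition $\beta=\sum\gamma_t$ into two or more positive roots in $K$. The DSP is solvable if and only if $\alpha\in\Sigma_K$. The additive version is due to Crawley-Boevey [CB2]. In the multiplicative version, sufficiency is due to Crawley-Boevey and Shaw [CBS], and necessity to Crawley-Boevey and Hubery [CBHu] and to Shu [Sh]. Hennecart [He] gave another proof of necessity.

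**For the weak DSP**, the best results I know are Kostov's. Let $d$ be the gcd of the coordinates of $\alpha$, and $g$ the gcd of the algebraic multiplicities of all eigenvalues.

* It is necessary that $\alpha$ be a root ("good" in his terminology). For $\alpha\in K$ this is sufficient if $\kappa<0$, or if $\kappa=0$ and $d=1$. In the multiplicative version with $\kappa=0$, it is also sufficient if the product of the eigenvalues, with multiplicities divided by $g$, is a primitive $g$-th root of unity. See [K2].
* In the other cases with $\kappa=0$ he conjectured unsolvability [K2], and obtained partial results [K3].
* For $\kappa=2$ he conjectured solvability when $\alpha$ is a root and $g=1$ [K2].
* He calls a tuple of classes with $\kappa=2$ *special* if, for some $m\ge2$, each $\overline{C_j}$ contains the direct sum of $m$ copies of a class $C_j''$, where $(C_j'')$ is good and satisfies the determinant or trace condition. He proved unsolvability when the $C_j''$ are diagonalizable [K4].

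In [K4] he asks two questions about good tuples with $\kappa=2$. Is the weak DSP unsolvable for every special tuple? Is it unsolvable only for special tuples? He expected a positive answer to the first.

### 1.3. Results

For a set $\Delta$ of real roots, let $\Phi(\Delta)$ be the smallest set containing $\Delta$ and stable under the reflections in the elements of $\Delta$. Write $\Phi(\beta,I)=\Phi(\{\beta\}\cup\{\varepsilon_i:i\in I\})$.

**Theorem A.** *In both versions, the weak DSP is solvable if and only if $\alpha$ is a root, $\alpha\in K$, and one of the following holds.*

* *(a) $\kappa<0$.*
* *(b) $\kappa=0$, and $\alpha$ is primitive in $K$, that is, $\alpha\notin mK$ for all $m\ge2$.*
* *(c) $\kappa=2$, and there is no real root $\beta\in K$ with $0<\beta_0<n$ and $\alpha\in\Phi(\beta,I)$.*

Case (c) is the main new result. Its condition is a finite check (§7).

Case (b) completes Kostov's results. Additively it says $d=1$, as he conjectured. Multiplicatively it says that $\prod\xi_{j,i}^{m_{j,i}(\alpha)/d}$ has order exactly $d$, so his conjecture holds with $d$ in place of $g$. Case (a) is his, and comes out of the same proof.

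Together with the criterion $\alpha\in\Sigma_K$, Theorem A determines the border sought in [K1] for all conjugacy classes.

**Corollary B.**

1. *If $\alpha\in K$ is a root, $\kappa=2$ and the tuple is not special, then the weak DSP is solvable. In particular it is solvable if $g=1$.*
2. *There are special triples, with $n=20$, for which the weak DSP is solvable.*
3. *Given the trace condition, solvability of the additive weak DSP depends only on the Jordan forms.*

We also derive the sharp form of the main theorem of [K1]. Unlike Theorem A, this is a combinatorial consequence of the known solution of the DSP.

**Theorem C.** *Suppose that $C_1$ has one Jordan block for each eigenvalue, that $\alpha\in K$ is a root, and that $\kappa\le0$. Then the DSP is unsolvable if and only if there are eigenvalues $b_j$ of $C_j$ with $\prod b_j=1$ (respectively $\sum b_j=0$) and $\sum_j\operatorname{rank}(M_j-b_j)<2n$.*

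## 2. Preprojective algebras

Let $Q$ be a quiver without loops and $\bar Q$ its double. Throughout, $\Lambda$ is one of the following algebras.

* The deformed preprojective algebra $\Pi^\lambda(Q)$, with relation $\mu:=\sum_{a\in Q}[a,a^*]=\lambda$. Here $K=\{\beta:\lambda\cdot\beta=0\}$.
* For star-shaped $Q$, the multiplicative preprojective algebra $\Lambda^q(Q)$ of [CBS]. The elements $1+aa^*$ are inverted, and the relation is $\mu:=\prod_{a\in\bar Q}(1+aa^*)^{\pm1}=q$, with exponent $+1$ exactly for $a\in Q$. Here $K=\{\beta:q^\beta=1\}$.

Modules are finite-dimensional, and their dimension vectors lie in $K$. If $\varepsilon_v\in K$, there is a simple module $S_v$ of dimension $\varepsilon_v$. A module $X$ is a *brick* if $\operatorname{End}X=\mathbb C$, and *rigid* if $\operatorname{Ext}^1(X,X)=0$. We write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$, and $(X,Y)$ for the form on dimension vectors.

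We use five known results.

**(F1)** $\operatorname{ext}(X,Y)=\hom(X,Y)+\hom(Y,X)-(X,Y)$. See [CBS, Thm 1.6] and [CBK]. In particular, a brick $X$ is rigid if and only if $(X,X)=2$.

**(F2)** If $\varepsilon_v\notin K$, there is an equivalence from $\Lambda$-modules to modules for a new parameter, whose subgroup is $s_vK$. It acts on dimension vectors by $s_v$. See [CBHo, Thm 5.1] and [CBS, Thm 1.7].

**(F3)** The dimension vectors of simple modules are the elements of $\Sigma_K$. For an imaginary root in $\Sigma_K$ there are infinitely many non-isomorphic simple modules. See [CB1, Thm 1.2], [CBS], [CBHu], [Sh].

**(F4)** Let $Q$ be star-shaped, and let $\alpha\in K\setminus\Sigma_K$ lie in the fundamental region. Then $\alpha=m\delta$ or $\alpha=m\delta+\varepsilon_\infty$, with $m\ge2$. Here $\delta$ is the minimal imaginary root of an extended Dynkin subquiver, and $\infty$ is a further vertex, joined to a vertex $e$ with $\delta_e=1$.

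This is [CB1, Thm 8.1] for $\lambda=0$; see also [CB2]. The other configurations in that theorem cannot occur, because $\alpha$ decreases strictly along each leg of its support.

**(F5)** If $\alpha$ is a positive real root and $\theta$ is an integral linear form with $\theta(\alpha)=0$, then $\Pi^0(Q)$ has a $\theta$-semistable brick of dimension $\alpha$.

Indeed, by [CBV, §2] there is a $\theta'$-stable module whenever $\theta'(\alpha)=0$ and $\theta'(\gamma)\ne0$ for all $0<\gamma<\alpha$. Take such a rational $\theta'$ close to $\theta$.

Given a set $I$ of vertices with $\varepsilon_i\in K$, call $X$ *strict* if
$$\operatorname{Hom}(S_i,X)=0=\operatorname{Hom}(X,S_i)\quad\text{for all }i\in I.$$

For the data of §1.1, take $q_0=\prod_j\xi_{j,1}^{-1}$ and $q_{j,i}=\xi_{j,i}/\xi_{j,i+1}$. In the additive version take $\lambda_0=-\sum_j\xi_{j,1}$ and $\lambda_{j,i}=\xi_{j,i}-\xi_{j,i+1}$. The two definitions of $K$ then agree. The following dictionary is essentially that of [CB2, CBS].

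**Lemma 1.** *The weak DSP is solvable if and only if there is a strict brick of dimension $\alpha$.*

*Proof.* Let $X$ be a module. Fix a leg and drop the index $j$. The maps on the leg are $a_i:X_i\to X_{i-1}$ and $a_i^*$, with $X_w=0$. Define $M$ on $X_{i-1}$ as $\xi_i(1+a_ia_i^*)$, respectively $\xi_i+a_ia_i^*$.

The relation at the leg vertex $i$ says that $M$ on $X_i$ also equals $\xi_i(1+a_i^*a_i)$, respectively $\xi_i+a_i^*a_i$. Hence $M$ commutes with all $a_i,a_i^*$, and $\prod_{l>i}(M-\xi_l)$ vanishes on $X_i$. The relation at $0$ says that the operators $M_j$ on $X_0$ have product 1, respectively sum 0.

If all $a_i$ are injective and all $a_i^*$ are surjective, then $X_i$ is identified with the image of $\prod_{l\le i}(M-\xi_l)$ on $X_0$. Conversely, these images define a module from any tuple. So such modules of dimension $\alpha$ correspond to tuples in the classes $C_j$, and $\operatorname{End}X$ is the centralizer. These modules are clearly strict.

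Now let $X$ be strict, and suppose $i$ is maximal with $a_i$ not injective. Take $0\ne x\in\ker a_i$. Then $Mx=\xi_ix$, so $\xi_i=\xi_l$ for some $l>i$. Equal roots are consecutive, so $\xi_i=\xi_{i+1}$ and the vertex lies in $I$. It follows that $a_{i+1}a_{i+1}^*x=0$, hence $a_{i+1}^*x=0$. Thus $x$ spans a copy of $S_i$, a contradiction. Surjectivity of the $a_i^*$ is dual. ∎

## 3. Three lemmas

The first lemma is the module version of Kostov's "basic technical tool" [K4].

**Lemma 2.** *Let $X$ be a brick of dimension $\alpha$. For every sufficiently close parameter whose subgroup $K'$ contains $\alpha$, there is a brick $X'$ of dimension $\alpha$. If $X$ is strict and $K'\supset\mathbb Z^I$, then $X'$ can be taken strict.*

*Proof.* The map $\mu$ takes values in the smooth variety $\{\sum\operatorname{tr}=0\}$, respectively $\{\prod\det=1\}$, of dimension $N=\sum\alpha_v^2-1$. The kernel of $d\mu$ at $X$ is the space of cocycles for self-extensions. Its dimension is
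$$N+\operatorname{ext}(X,X)=N+2-(\alpha,\alpha)=\dim\operatorname{Rep}(\bar Q,\alpha)-N.$$
So $\mu$ is a submersion at $X$. Being a brick and being strict are open conditions. ∎

**Lemma 3.** *The dimension vector $\alpha$ of a brick is a root. If $(\alpha,\alpha)=0$, it is primitive in $K$.*

*Proof.* Let $\gamma$ be the positive generator of $K\cap\mathbb Q\alpha$. A very general nearby parameter with $\alpha\in K'$ has $K'=\mathbb Z\gamma$. Take $X'$ from Lemma 2. The dimension vectors of its composition factors are roots proportional to $\alpha$. If $(\alpha,\alpha)<0$ they are imaginary, and so $\alpha$ is a root.

If $(\alpha,\alpha)\ge0$, then by (F1) there are no extensions between non-isomorphic simple modules. So all composition factors of $X'$ are isomorphic to one module $T$. The composite $X'\twoheadrightarrow T\hookrightarrow X'$ must be invertible, so $X'$ is simple and $\alpha\in\Sigma_{K'}$. If $(\alpha,\alpha)=0$, then $\gamma$ is a root with $p(\gamma)=p(\alpha)=1$. The definition of $\Sigma_{K'}$ then forces $\alpha=\gamma$. ∎

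The next lemma is Mukai's argument [Mu]. Compare Gabber's appendix to [K4].

**Lemma 4.**

* *(a) If $0\to A\to X\to B\to0$ is exact and $\operatorname{Hom}(A,B)=0$, then $\operatorname{ext}(X,X)\ge\operatorname{ext}(A,A)+\operatorname{ext}(B,B)$.*
* *(b) Let $\mathcal W$ be a full subcategory closed under kernels, cokernels and extensions. The composition factors in $\mathcal W$ of a rigid object of $\mathcal W$ are rigid.*

*Proof.* (a) There is an exact sequence
$$0\to\operatorname{Hom}(B,A)\to\operatorname{End}X\to\operatorname{End}A\oplus\operatorname{End}B\to\operatorname{Ext}^1(B,A).$$
With (F1) it gives $\hom(X,X)\ge\hom(A,A)+\hom(B,B)+(A,B)$. Now apply (F1) to $X$, $A$ and $B$.

(b) Work in $\mathcal W$. Let $T$ be a simple subobject of a rigid object $X$, and let $A$ be the largest subobject all of whose factors are $T$. Then $\operatorname{Hom}(A,X/A)=0$, so $A$ and $X/A$ are rigid. By (F1), $(A,A)>0$, and hence $(T,T)>0$. The form is even and $T$ is a brick, so $T$ is rigid. Apply induction to $X/A$. ∎

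## 4. Imaginary roots

Call a module $X$ *anchored* if it has no rigid simple submodule, and it has a submodule $A$ such that:

* $A$ is a brick with no rigid simple quotient;
* all composition factors of $X/A$ are rigid;
* $(A,A)=(X,X)$.

**Lemma 5.** *An anchored module $X$ is a brick. If $\varepsilon_v\in K$ and $(X,S_v)\le0$, then $\operatorname{Hom}(X,S_v)=0$.*

*Proof.* Let $A\subset Y\subset X$. Since $\operatorname{Hom}(A,Y/A)=0$, an endomorphism $f$ of $Y$ preserves $A$ and acts on it by a scalar $c$. The image of $f-c$ is a submodule of $X$ with only rigid composition factors, so it is zero. Thus $Y$ is a brick. Lemma 4(a) and (F1) now give $(Y,Y)\le(A,A)=(X,X)$.

The kernel $Y$ of a nonzero map $X\to S_v$ would contain $A$ and satisfy $(Y,Y)=(X,X)-2(X,S_v)+2>(X,X)$. This is impossible. ∎

**Proposition 6.** *Let $Q$ be star-shaped and let $\alpha\in K$ be a positive imaginary root. If $(\alpha,\alpha)=0$, assume that $\alpha$ is primitive in $K$. Then there is an anchored module of dimension $\alpha$.*

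*Proof.* We use induction on $\sum\alpha_v$, for all parameters at once.

Suppose $c=(\alpha,\varepsilon_v)>0$ for some $v$. If $\varepsilon_v\notin K$, apply induction to $s_v\alpha$ and use (F2), which preserves anchored modules.

If $\varepsilon_v\in K$, take an anchored module $Y$ of dimension $s_v\alpha=\alpha-c\varepsilon_v$. By Lemma 5 and (F1), $\operatorname{ext}(S_v,Y)=c$. Form the universal extension
$$0\to Y\to X\to S_v^{\,c}\to0,$$
as in the reflection functors of [BK]. The connecting map $\operatorname{Hom}(S_v,S_v^c)\to\operatorname{Ext}^1(S_v,Y)$ is bijective, so $\operatorname{Hom}(S_v,X)=0$. No other rigid simple module embeds in $X$, since it would lie in $Y$. So $X$ is anchored, with the same $A$.

It remains to treat $\alpha$ in the fundamental region. If $\alpha\in\Sigma_K$, take $X=A$ simple. Otherwise (F4) applies.

The case $\alpha=m\delta$ cannot occur. By primitivity, all terms of a nontrivial decomposition of $m\delta$ into positive roots in $K$ are real, which would give $\alpha\in\Sigma_K$.

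So $\alpha=m\delta+\varepsilon_\infty$, and $p(\alpha)=m=\alpha_e$. Take a nontrivial decomposition into positive roots in $K$ with $\sum p\ge m$. One term is $\varepsilon_\infty+\eta$, and
$$p(\varepsilon_\infty+\eta)=\eta_e-\tfrac12(\eta,\eta)\le\eta_e.$$
Every other term $\gamma$ is a root of the extended Dynkin quiver, so $p(\gamma)\le\gamma_e$. All these inequalities must be equalities. Hence $\eta\in\mathbb Z\delta$, each imaginary $\gamma$ equals $\delta$, and each real $\gamma$ has $\gamma_e=0$. The real $\gamma$ add up to a multiple of $\delta$, so there are none. Therefore $\delta\in K$, and so $\varepsilon_\infty\in K$.

By (F3), choose non-isomorphic simple modules $T_1,\dots,T_m$ of dimension $\delta$. By (F1) there is a nonsplit extension $0\to T_1\to Y\to S_\infty\to0$, and $\operatorname{ext}(T_t,Y)=1$ for $t\ge2$. Take an extension
$$0\to Y\to X\to T_2\oplus\dots\oplus T_m\to0$$
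with all components nonzero. The socle of $X$ is $T_1$, which occurs only once as a composition factor. Hence $X$ is a brick.

The only possible rigid simple quotient of $X$ is $S_\infty$. The kernel of a surjection $X\to S_\infty$ would be $T_1\oplus\dots\oplus T_m$, because distinct $T_t$ have no extensions between them. As $m\ge2$, this contradicts the description of the socle. So $X$ is anchored, with $A=X$. ∎

## 5. Modules filtered by rigid bricks

A *rigid system* is a finite set $\mathcal S=\{B_s\}$ of rigid bricks with $\operatorname{Hom}(B_s,B_t)=0$ for $s\ne t$. Let $Q_{\mathcal S}$ be a quiver without loops on the vertex set $\mathcal S$, with $\operatorname{ext}(B_s,B_t)=-(B_s,B_t)$ edges between $s\neq t$.

The following is a version of the formality theorems for 2-Calabi–Yau categories [BGV, KS, D]. We give a direct proof of the form we need.

**Proposition 7.** *There is an exact equivalence $E$ from nilpotent $\Pi^0(Q_{\mathcal S})$-modules to the $\Lambda$-modules that have a filtration with factors in $\mathcal S$. It sends $S_s$ to $B_s$.*

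*Proof.* **Step 1: ignoring the relation.** Put
$$C^0_{st}=\bigoplus_v\operatorname{Hom}\big((B_s)_v,(B_t)_v\big),\qquad C^1_{st}=\bigoplus_{(a:u\to v)\in\bar Q}\operatorname{Hom}\big((B_s)_u,(B_t)_v\big).$$
The standard map $C^0_{st}\to C^1_{st}$ has kernel $\operatorname{Hom}(B_s,B_t)$ and cokernel $\operatorname{Ext}^1_{\mathbb C\bar Q}(B_s,B_t)$. Choose a complement $H_{st}$ to its image. Let $\Gamma$ be the quiver whose arrows $x:s\to t$ form a basis of $H_{st}$.

For a nilpotent representation $V$ of $\Gamma$, set $E(V)=\bigoplus B_s\otimes V_s$, with $a\in\bar Q$ acting by
$$\sum_s a_{B_s}\otimes 1+\sum_x x_a\otimes V_x. \tag{2}$$
This functor is exact, and it is bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between simple representations. Both path algebras are hereditary. By the five lemma and induction on length, $E$ is bijective on all $\operatorname{Hom}$ and $\operatorname{Ext}^1$ spaces. So it is an equivalence onto the representations of $\bar Q$ filtered by $\mathcal S$.

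**Step 2: a trace identity.** Let $R$ be the completed path algebra of $\Gamma$, with arrow ideal $\mathfrak m$. Formula (2) represents each $a$ by an element of $\bigoplus_{s,t}\operatorname{Hom}_{\mathbb C}(B_s,B_t)\otimes e_tRe_s$. In this matrix algebra put $\rho=\mu-\lambda$, respectively $\rho=\log(q^{-1}\mu)$. Its blocks satisfy $\rho_{st}\in C^0_{st}\otimes e_t\mathfrak me_s$. The representation $E(V)$ is a $\Lambda$-module exactly when all entries of $\rho$ annihilate $V$.

We claim that
$$\operatorname{tr}\rho=0\quad\text{in }R/\overline{[R,R]}. \tag{3}$$
In the additive case, $\mu$ is a sum of commutators and $\lambda\cdot\underline{\dim}\,B_s=0$, which proves (3).

In the multiplicative case, let $D$ be the derivation multiplying each path by its length, and put $\tau(z)=\operatorname{tr}(z^{-1}Dz)$. Then $\tau(zz')=\tau(z)+\tau(z')$. Also $\tau(1+ab)=\tau(1+ba)$, by the identities $b(1+ab)^{-1}=(1+ba)^{-1}b$ and $(1+ab)^{-1}a=a(1+ba)^{-1}$. Hence $D\operatorname{tr}\rho=\tau(q^{-1}\mu)=0$. Since $\rho$ has no constant term, (3) follows.

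**Step 3: eliminating generators.** The linear part of $\rho_{st}$ is a map $H_{st}\to C^0_{st}$ with kernel $\operatorname{Ext}^1_\Lambda(B_s,B_t)$. We have
$$\dim C^0_{st}-\dim H_{st}=(B_s,B_t)-\hom(B_s,B_t).$$
By (F1), the cokernel therefore has dimension $\hom(B_t,B_s)$. So the map is surjective for $s\ne t$. For $s=t$, identity (3) shows that its image is exactly the trace-zero hyperplane.

Consequently the coordinates of the $\rho_{st}$ for $s\ne t$, together with those of the trace-free parts of the $\rho_{ss}$, have linearly independent linear terms. After an automorphism of $R$ they are distinct arrows. The quotient by them is a completed path algebra $R'$ with $\operatorname{ext}(B_s,B_t)$ arrows $s\to t$. Its quiver is the double of $Q_{\mathcal S}$.

One relation remains: the image $r\in R'$ of $\sum_s\operatorname{tr}\rho_{ss}$. It is a combination of closed paths of length at least 2. By (3), each homogeneous component of $r$ has the form $\sum_x[x,f_x]$, where $x$ runs over the arrows and $f_x$ runs in the direction opposite to $x$.

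**Step 4: normalizing the relation.** The quadratic part of $r$ is $\sum_{s<t}\sum c_{xy}[x,y]$, summed over $x:s\to t$ and $y:t\to s$. We show that each square matrix $(c_{xy})$, of size $c=\operatorname{ext}(B_s,B_t)$, is invertible.

If not, then after a linear change some arrow $x:s\to t$ is absent from the quadratic part. Let $V$ be the two-dimensional representation on which only $x$ acts nontrivially. The extensions $0\to S_s\to V'\to V\to0$ of quiver representations form a space of dimension $c$. The only paths of length at least 2 that can act nontrivially on $V'$ are the paths $yx$, so $r$ annihilates every such $V'$. But (F1), transported by $E$, gives $\operatorname{ext}(V,S_s)=1+0-(2-c)=c-1$. This is a contradiction.

After a linear change, the quadratic part is therefore $\sum_{x\in Q_{\mathcal S}}[x,x^*]$. Write the next nonzero component, of degree $l\ge3$, as $\sum_x([x,f_x]+[f'_x,x^*])$. The substitution $x\mapsto x-f_x'$, $x^*\mapsto x^*-f_x$ removes it and otherwise changes only degrees above $l$. The successive substitutions converge to an automorphism taking $r$ to $\sum[x,x^*]$. ∎

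## 6. Real roots

In this section $\Lambda$ is any algebra as in §2. Let $I$ be any set of vertices such that $\mathbb Z^I\subset K$ and the form is positive definite on $\mathbb Z^I$. Put $h(\alpha)=\sum_{v\notin I}\alpha_v$.

Call $\alpha$ *antidominant* if $(\alpha,\varepsilon_i)\le0$ for all $i\in I$. A positive real root $\alpha$ with $h(\alpha)>0$ is *obstructed* by a positive real root $\beta\in K$ if
$$\alpha\in\Phi(\beta,I)\quad\text{and}\quad\alpha\equiv m\beta\pmod{\mathbb Z^I}\ \text{ with }m\ge2.$$
Note that every element of $\Phi(\beta,I)$ is congruent to some integer multiple of $\beta$.

**Theorem 8.** *Let $\alpha\in K$ be an antidominant positive real root with $h(\alpha)>0$. There is a strict brick of dimension $\alpha$ if and only if $\alpha$ is not obstructed.*

Both directions are proved by repeatedly replacing $Q$ with some $Q_{\mathcal S}$, in such a way that $h$ decreases.

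### 6.1. Changing the quiver

Let $\mathcal S$ be a rigid system containing $S_i$ for all $i\in I$. Regard $I$ as a set of vertices of $Q_{\mathcal S}$, and use the algebra $\Pi^0(Q_{\mathcal S})$ on that quiver. The functor $E$ preserves and reflects strict bricks.

Let $\pi:\mathbb Z^{\mathcal S}\to K$ send $\varepsilon_s$ to $\underline{\dim}\,B_s$. It preserves the forms, but need not be injective. By Lemma 3 the vectors $\underline{\dim}\,B_s$ are real roots. Write $\Phi(\mathcal S)$ for the set $\Phi$ they generate.

**Lemma 9.**

* *(a) The map $\pi$ is a sign-preserving bijection from the real roots of $Q_{\mathcal S}$ onto $\Phi(\mathcal S)$.*
* *(b) Let $\tilde\alpha\ge0$. Then $h(\pi\tilde\alpha)\ge h(\tilde\alpha)$, strictly if $\tilde\alpha$ involves some $B_s$ with $h(\underline{\dim}\,B_s)\ge2$. If $h(\pi\tilde\alpha)>0$, then $h(\tilde\alpha)>0$.*
* *(c) Let $\tilde\alpha$ be a positive real root with $h(\tilde\alpha)>0$. If $\tilde\alpha$ is obstructed, so is $\pi\tilde\alpha$. If $\pi\tilde\alpha$ is obstructed by a root in $\Phi(\mathcal S)$, then $\tilde\alpha$ is obstructed.*

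*Proof.* (a) The map $\pi$ intertwines reflections and sends positive vectors to positive vectors. So only injectivity needs proof. Suppose $\pi x=\pi y$ for real roots $x,y$. Applying the Weyl group of $Q_{\mathcal S}$, we may assume $x=\varepsilon_t$. Then $\pi y>0$ and $\pi(s_ty)<0$. Hence $y>0$ and $s_ty<0$, which forces $y=\varepsilon_t$.

(b) A member $B$ other than the $S_i$ has $(B,S_i)\le0$ for all $i\in I$. Since $(B,B)=2$, it cannot be supported on $I$. So $h(\underline{\dim}\,B)\ge1$. The statements follow, as $\pi$ is the identity on $\mathbb Z^I$.

(c) For a real root $\tilde\beta$ we have $\pi\Phi(\tilde\beta,I)=\Phi(\pi\tilde\beta,I)$. By (a), $\tilde\alpha\in\Phi(\tilde\beta,I)$ if and only if $\pi\tilde\alpha\in\Phi(\pi\tilde\beta,I)$. Applying $\pi$ shows that the integer $m$ is the same on both sides. ∎

**Lemma 10.** *Every positive real root $\beta\in K$ lies in $\Phi(\mathcal S)$ for some finite set $\mathcal S$ of rigid simple modules.*

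*Proof.* Use induction on $\sum\beta_v$, for all parameters at once. If $\beta=\varepsilon_v$, take $\{S_v\}$. Otherwise choose $v$ with $(\beta,\varepsilon_v)>0$ and apply induction to $s_v\beta$. If $\varepsilon_v\in K$, adjoin $S_v$ to the resulting set. If $\varepsilon_v\notin K$, transport the set by (F2). ∎

We need two more observations.

First, *every rigid $\Pi^0(Q)$-module is nilpotent*. By Lemma 4(b) its composition factors are rigid. By (F3) their dimension vectors are real roots admitting no decomposition, hence are simple roots.

Second, suppose the support of $\alpha$ contains distinct vertices $u,v\notin I$. Define
$$\theta(x)=\alpha_ux_v-\alpha_vx_u. \tag{4}$$
This form vanishes on $\alpha$ and on $\mathbb Z^I$. If $\alpha$ is a sum of nonnegative vectors in $\ker\theta$, then some summand $x$ has $x_v>0$, hence $x_u>0$, hence $h(x)\ge2$.

### 6.2. Existence

Let $\alpha$ be unobstructed. First take $\Lambda=\Pi^0(Q)$, and use induction on $h(\alpha)$ for all quivers at once.

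Suppose $\alpha$ is supported on $I\cup\{v\}$. It is a real root of that full subquiver, so $\alpha\in\Phi(\varepsilon_v,I)$. As it is unobstructed, $\alpha=\varepsilon_v+\gamma$ with $\gamma\in\mathbb N^I$. Now
$$2=(\alpha-\gamma,\alpha-\gamma)=2-2(\alpha,\gamma)+(\gamma,\gamma).$$
Antidominance and positive definiteness give $\gamma=0$. The module $S_v$ is a strict brick.

Otherwise take $\theta$ as in (4), and let $Y$ be a $\theta$-semistable brick of dimension $\alpha$, given by (F5). It is rigid. The $\theta$-semistable modules with dimension vector in $\ker\theta$ form a subcategory as in Lemma 4(b), in which the $S_i$ are simple. So the composition factors of $Y$ in this subcategory, together with the $S_i$, form a rigid system $\mathcal S$.

Write $Y=E(\tilde Y)$, and let $\tilde\alpha$ be the dimension vector of $\tilde Y$. By Lemma 3 it is a real root. It is antidominant because $\pi$ preserves the forms. By Lemma 9 and the property of (4), it is unobstructed and $0<h(\tilde\alpha)<h(\alpha)$. Induction gives a strict brick $\tilde X$ of dimension $\tilde\alpha$. It is rigid, hence nilpotent, and $E(\tilde X)$ is the required module.

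For general $\Lambda$, Lemma 10 gives a finite set $\mathcal S$ of rigid simple modules, containing the $S_i$, with $\alpha\in\Phi(\mathcal S)$. By Lemma 9, $\alpha$ lifts to an antidominant unobstructed positive real root of $Q_{\mathcal S}$. Apply the case just proved, and then $E$.

### 6.3. Non-existence

Suppose $X$ is a strict brick whose dimension vector $\alpha$ is a real root obstructed by $\beta$. By Lemma 4(b), its composition factors are rigid. By Lemma 10 there is a finite set $\mathcal S$ of rigid simple modules containing these factors and the $S_i$, with $\beta\in\Phi(\mathcal S)$.

Then $X=E(\tilde X)$ for a strict brick $\tilde X$ over $\Pi^0(Q_{\mathcal S})$. Its dimension vector is a real root by Lemma 3, and is obstructed by Lemma 9(c). Call this passage from $X$ to $\tilde X$ *reduction*.

So if any counterexample exists, there is one over an algebra $\Pi^0(Q)$. Choose such a counterexample $(X,\alpha,\beta)$ with $h(\alpha)$ minimal.

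Suppose $\alpha$ is supported on $I\cup\{v\}$. As $X$ is nilpotent and strict, it has $S_v$ both as a quotient and as a submodule. The composite $X\to S_v\to X$ is nonzero, so $X=S_v$. Then $h(\alpha)=1$, contradicting $h(\alpha)=m\,h(\beta)$ with $m\ge2$.

Otherwise take $\theta$ as in (4). Since $\alpha\equiv m\beta$, we have $\theta(\beta)=0$. By Lemma 2, for small $t\ne0$ there is a strict brick $X'$ of dimension $\alpha$ over $\Pi^{t\theta}(Q)$. The new subgroup is $\ker\theta$, so $\beta$ still obstructs $\alpha$. The composition factors of $X'$ have dimension vectors in $\ker\theta$, so one of them has $h\ge2$. By Lemma 9(b), the reduction of $X'$ is a counterexample with smaller $h$.

This contradiction proves Theorem 8. ∎

## 7. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** By Lemma 1 we must decide when there is a strict brick of dimension $\alpha$. By Lemma 3, $\alpha$ must be a root in $K$, primitive in $K$ if $\kappa=0$.

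If these conditions hold and $\kappa\le0$, Proposition 6 gives an anchored module. Since $\alpha$ is antidominant, this module is a strict brick by Lemma 5.

If $\kappa=2$, apply Theorem 8. It applies because $I$ spans a union of diagrams of type $A$. For $\alpha\equiv m\beta$ we have $n=m\beta_0$, so $m\ge2$ is equivalent to $0<\beta_0<n$. ∎

**Condition (c) is a finite check.** Applying reflections in $I$, we may take $\beta$ antidominant. Then $\beta$ and the $\varepsilon_i$ are linearly independent, and their Gram matrix is a generalized Cartan matrix. So $\alpha\in\Phi(\beta,I)$ means that
$$\alpha=m\beta+\sum_{i\in I}c_i\varepsilon_i, \tag{5}$$
where $(m,(c_i))$ is a real root for this Cartan matrix. In particular all $c_i\ge0$. Thus $0<\beta\le\alpha/m$, and each of the finitely many candidates is tested by the usual reflection algorithm.

**Proof of Corollary B(1).** The reflections on leg $j$ permute the multiplicities $m_{j,i}$, and the last multiplicity is a coordinate. Hence *a root of positive rank has nonnegative multiplicities*.

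Suppose (c) fails, and take an antidominant $\beta$ as in (5). Its multiplicities are nonnegative, and non-increasing for each eigenvalue. So they define classes $C_j''$ of size $n/m$. These are good and satisfy the determinant or trace condition, since $\beta$ is a root in $K$.

By (5), the sum of $m$ copies of $C_j''$ has the same characteristic polynomial as $C_j$. The inequalities $c_i\ge0$ are the rank inequalities placing it in $\overline{C_j}$. So the tuple is special, and $m$ divides $g$.

**Proof of B(3).** In the additive version $K$ is saturated and contains $\alpha$ and $\mathbb Z^I$. So (b) says $d=1$, and the requirement $\beta\in K$ in (c) is automatic.

**Proof of B(2).** Take $n=20$ and the following classes.

* $C_1$ is diagonalizable, with five eigenvalues of multiplicity 4.
* $C_2$ has six blocks of size 2 for one eigenvalue, and eight blocks of size 1 for another.
* $C_3$ has one block of size 2 and ten of size 1 for one eigenvalue, and eight blocks of size 1 for another.

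Then $I=\{u,v\}$ with $u=[2,1]$ and $v=[3,1]$. In terms of multiplicities,
$$\alpha=(4,4,4,4,4;\ 6,6,8;\ 11,1,8),\qquad\kappa=80+136+186-400=2.$$
Consider
$$\beta_1=(1,1,1,1,1;\ 2,1,2;\ 3,0,2),\qquad\beta_2=(1,1,1,1,1;\ 3,0,2;\ 2,1,2).$$
Both are real roots: up to permuting multiplicities, they are the rank 5 member of Simpson's odd family [Si]. We have $\beta_2=\beta_1-\varepsilon_u+\varepsilon_v$, and (1) gives
$$(\beta_1,\beta_2)=0,\qquad(\beta_1,\varepsilon_u)=(\beta_2,\varepsilon_v)=-1,\qquad(\beta_1,\varepsilon_v)=(\beta_2,\varepsilon_u)=-3.$$
Therefore
$$\alpha=4\beta_1+2\varepsilon_u+\varepsilon_v=3\beta_1+\beta_2+3\varepsilon_u=s_{\beta_1}s_u(\beta_2).$$

Choose the eigenvalues very general subject to $\beta_1\in K$, so that $K=\mathbb Z\beta_1\oplus\mathbb Z^I$. The first expression for $\alpha$ shows that the triple is special.

A nontrivial decomposition of $\beta_t$ into positive roots in $K$ would have a term $\beta_t-\gamma$ with $0\ne\gamma\in\mathbb N^I$. Such a vector has square greater than 2, so it is not a root. Thus $\beta_t\in\Sigma_K$, and there are rigid simple modules $B_1,B_2$ of dimensions $\beta_1,\beta_2$.

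Let $\mathcal S=\{B_1,B_2,S_u,S_v\}$. The last two expressions for $\alpha$ show that it lifts to the antidominant real root $(3,1,3,0)$ of $Q_{\mathcal S}$. Its coordinates outside $I$ are coprime, so it is unobstructed. Theorem 8 gives a strict brick, which is nilpotent. Applying $E$ and Lemma 1 solves the weak DSP. ∎

## 8. Proof of Theorem C

**Lemma 11.** *Let $Q$ be star-shaped, and let $\alpha$ be a positive imaginary root with all $m_{1,i}(\alpha)\le1$. Then $(\alpha,\beta)\le0$ for every real root $\beta$ of rank $b\ge2$.*

*Proof.* Use induction on $b$, and suppose $(\alpha,\beta)>0$. The positive imaginary root $\alpha-(\alpha,\beta)\beta$ has positive rank, hence nonnegative multiplicities. So $(\alpha,\beta)=1$ and $m_{1,i}(\beta)\le m_{1,i}(\alpha)$.

Apply leg reflections to both vectors so that the multiplicities of $\beta$ are non-increasing on each leg. Then $(\beta,\varepsilon_0)>0$. The positive root $s_0\beta$ has positive rank, since $s_0$ takes roots of rank 0 to roots of rank at most 1. Hence $m_{1,1}(s_0\beta)=1-(\beta,\varepsilon_0)\ge0$, so $s_0\beta=\beta-\varepsilon_0$.

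If $b\ge3$, induction gives $(\alpha,\beta-\varepsilon_0)\le0$, so $(\alpha,\varepsilon_0)>0$. Then $s_0\alpha$ also satisfies the hypothesis, and $(s_0\alpha,s_0\beta)=1$ contradicts the induction hypothesis.

If $b=2$, formula (1) shows that exactly three legs of $\beta$ have nonzero multiplicities $(1,1)$. These include leg 1; call the others 2 and 3. Put $n=\alpha_0$, and let $u_j$ be the sum of the $m_{j,i}(\alpha)$ over those $i$ with $m_{j,i}(\beta)=0$. Then
$$1=(\alpha,\beta)=2-u_2-u_3-2\sum_{j\ge4}u_j.$$
So $\{u_2,u_3\}=\{0,1\}$ and $u_j=0$ for $j\ge4$. By (1),
$$(\alpha,\alpha)\ge n+\frac{n^2}2+\frac{(n-1)^2}2+1-n^2=\frac32,$$
which is impossible for an imaginary root. ∎

**Proof of Theorem C.** Here $m_{1,i}(\alpha)=1$ for all $i$. We first show that the eigenvalue condition in the theorem is equivalent to
$$(\alpha,\beta)>0\ \text{ for some positive real root }\beta\in K. \tag{6}$$

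Roots of rank at least 2 cannot satisfy (6), by Lemma 11. Positive roots of rank 0 in $K$ lie in $\mathbb N^I$, so they cannot either. A root $\beta$ of rank 1 is a choice of one index $i_j$ on each leg, and it lies in $K$ exactly when the $b_j=\xi_{j,i_j}$ have product 1 (sum 0). For fixed $b_j$, the largest value of $(\alpha,\beta)$ is $2n-\sum\operatorname{rank}(M_j-b_j)$, by (1). This proves the equivalence.

If (6) holds, the decomposition $\alpha=s_\beta\alpha+\beta+\dots+\beta$ shows that $\alpha\notin\Sigma_K$.

Suppose (6) fails. If $(\alpha,\varepsilon_v)>0$, then $\varepsilon_v\notin K$ and (F2) applies. For the pair $(s_v\alpha,s_vK)$, condition (6) still fails and the multiplicities on leg 1 are still at most 1. Repeating, we reach the fundamental region. The exceptional vectors in (F4) have $m_{1,1}\ge2$, so our vector is not one of them. It is therefore the dimension vector of a simple module. Transporting this module back gives $\alpha\in\Sigma_K$. ∎
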